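\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\supp}{\operatorname{supp}}

\title[Nevanlinna interpolation and plurisubharmonic majorants]
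{Interpolation in the Nevanlinna class of the ball and plurisubharmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann, Massaneda, Nicolau and Thomas described free interpolation in the
Nevanlinna and Smirnov classes of the disc by means of harmonic majorants. We
extend their theorem to Blaschke sequences in the unit ball of $\C^n$. The
condition is that an explicit local function have a plurisubharmonic majorant
with bounded means. In particular, a separated sequence is interpolating exactly
when $\sum(1-|\la|)^n<\infty$. We also sharpen the theorem in the disc. Its dual
condition need only be tested with the coefficients $0$ and $1-|\la|$, which
answers a question of those authors, and it can be replaced by an explicit
recursion that produces the majorant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

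\subsection{Interpolating sequences in the ball}
Let $\La$ be a sequence of distinct points, without accumulation points, in the
unit ball $\B$ of $\C^n$. When $n=1$ we write $\D$ for $\B$. Let $X$ be an
algebra of holomorphic functions containing the constants. One calls $\La$
\emph{free interpolating} for $X$, and writes $\La\in\Int X$, when the trace
$X|\La$ is stable under multiplication by $\ell^\infty$ or, equivalently,
contains $\ell^\infty$.

Denote by $\sigma$ the normalized surface measure on $\partial\B$. For $v\ge0$
on $\B$ put $\|v\|=\sup_{r<1}\int v(r\zeta)\,d\sigma(\zeta)$, and consider the
convex cones
\[
\PP=\{v\ge0\text{ plurisubharmonic}:\|v\|<\infty\},\qquad
\PP^+=\{v\in\PP:\lim_{T\to\infty}\|(v-T)^+\|=0\}.
\]
The algebras studied here are the \emph{Nevanlinna class} and the
\emph{Smirnov class}
\[
N=\{f\in\Hol(\B):\log^+|f|\in\PP\},\qquad
N^+=\{f\in\Hol(\B):\log^+|f|\in\PP^+\}.
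\]
In the disc, having a majorant in $\PP$ is the same as having a positive
harmonic majorant. Having one in $\PP^+$ is the same as having a
\emph{quasi-bounded} harmonic majorant, that is, the Poisson integral of a
nonnegative integrable function. We call $\La$ a \emph{Blaschke sequence} if
\begin{equation}\label{blaschke}
\sum_{\la\in\La}(1-|\la|)^n<\infty .
\end{equation}

Let us review what is known. Write $\phi_a$ for the standard involution of $\B$
exchanging $a$ and $0$, and $\rho(z,a)=|\phi_a(z)|$ for the pseudo-hyperbolic
distance. In the disc every interpolating sequence is Blaschke. There we put
$\varphi_\La(\la)=\sum_{\mu\in\La\setminus\{\la\}}\log(1/\rho(\la,\mu))$ and
$P_\la(\zeta)=(1-|\la|^2)/|\zeta-\la|^2$. Hartmann, Massaneda, Nicolau and Thomas
\cite{HMNT} proved the following.

\begin{theoremA}
For a Blaschke sequence $\La\subset\D$, these conditions are equivalent:
\begin{itemize}
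\item[(a)] $\La\in\Int N$.
\item[(b)] $N|\La$ consists of all $(a_\la)$ such that $\log^+|a_\la|$ has a
positive harmonic majorant.
\item[(c)] $\varphi_\La$ has a positive harmonic majorant.
\item[(d)] For some $C$ and all $c_\la\ge0$,
$\sum c_\la\varphi_\La(\la)\le C\sup_{\zeta\in\partial\D}\sum c_\la P_\la(\zeta)$.
\end{itemize}
Conditions {\rm(a)--(c)} remain equivalent for $N^+$ and quasi-bounded majorants.
\end{theoremA}

Later work in the disc gave reformulations of (c), one of them through harmonic
measure \cite{HMN1}. It also described the finite unions of interpolating
sequences \cite{HMN2,MNT}, and showed that peak functions with uniformly bounded
characteristic do not suffice for interpolation \cite{MT1}. See the survey
\cite{MT2}. In the ball there are necessary conditions and sufficient conditions
for $H^\infty$ (see e.g.\ \cite{Be85,Am}), and interpolation by functions of
polynomial growth is treated in \cite{Ma}. We know of no earlier
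characterization for $N$ or $N^+$ when $n\ge2$. The proof of Theorem A rests on
Blaschke products, canonical factorization and Harnack's inequality for the
majorants, and these tools are lost in several variables.

The role of $\varphi_\La$ will be played by the cost of separating $\la$ from its
neighbours.

\begin{definition*}
For $\la\in\La$ let $X_\la=\{\phi_\la(\mu):\mu\in\La,\ 0<\rho(\la,\mu)<1/2\}$, a
finite set, and
\[
\kappa_\La(\la)=\log\min\bigl\{\|g\|_{H^2(\B)}:\ g(0)=1,\ g=0\text{ on }X_\la\bigr\}.
\]
\end{definition*}

This quantity is explicit. By Gram's formula for the distance to a subspace,
\[
\kappa_\La(\la)=\frac12\log\frac{G(X_\la)}{G(X_\la\cup\{0\})},\qquad
G(X)=\det\bigl[(1-\langle x,y\rangle)^{-n}\bigr]_{x,y\in X},\quad G(\emptyset)=1 .
\]
Our main results hold in every dimension $n\ge1$.

\begin{theorem}\label{thmN}
For a Blaschke sequence $\La\subset\B$, these conditions are equivalent:
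\begin{itemize}
\item[(a)] $\La\in\Int N$.
\item[(b)] $N|\La=\{(a_\la):\text{there is }v\in\PP\text{ with }
\log^+|a_\la|\le v(\la),\ \la\in\La\}$.
\item[(c)] There is $v\in\PP$ with $\kappa_\La\le v$ on $\La$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmS}
Theorem \ref{thmN} holds with $N^+$ and $\PP^+$ in place of $N$ and $\PP$.
\end{theorem}

For $n=1$ one has $\kappa_\La(\la)=\sum_{x\in X_\la}\log(1/|x|)$, and the
nonnegative function $\varphi_\La-\kappa_\La$ has a quasi-bounded harmonic
majorant \cite[Proposition 4.1]{HMNT}. So we recover (a)--(c) of Theorem A for
both classes, by a different method. For $n\ge2$ the choice of the cone matters:
Theorem \ref{thmN} is false with harmonic, invariant harmonic or pluriharmonic
majorants (Example \ref{twins}).

\subsection{Harmonic majorants in the disc}
Our second aim is to sharpen Theorem A(d). The following is posed as an open
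question in \cite[Section 7]{HMNT}.

\medskip
\noindent{\bf Problem.} {\em Does {\rm(d)} imply interpolation when it is assumed
only for coefficients $c_\la\in\{0,1-|\la|\}$?}
\medskip

The question was motivated by a theorem of Borichev on a dyadic model of the
Poisson kernel, proved in \cite{BNT}. That paper also reduces the existence of a
harmonic majorant to that of a superharmonic one for a suitable envelope. The
lack of an easy test for harmonic majorants is pointed out in \cite{MT2}. We show
that the answer is yes, and we give a test that involves no optimization.

Let $F\subset\D$ be finite and $\varphi\ge0$ on $F$. Define
\begin{gather*}
M(F)=\inf\{h(0):h\ge0\text{ harmonic in }\D,\ h\ge\varphi\text{ on }F\},\\
b(A)=\sup_{\zeta\in\partial\D}\sum_{\la\in A}(1-|\la|)P_\la(\zeta),\qquad
S_K(F)=\max_{A\subset F,\ b(A)\le K}\ \sum_{\la\in A}(1-|\la|)\varphi(\la).
\end{gather*}
Number the points of $F$ so that $|\la_1|\ge|\la_2|\ge\cdots$, breaking ties in
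any way, and set
\begin{equation}\label{recursion}
t_j=\Bigl(\varphi(\la_j)-\sum_{i<j}t_i\bigl(1-\rho(\la_i,\la_j)^2\bigr)\Bigr)^+,
\qquad \RR(F)=\sum_j(1-|\la_j|^2)\,t_j .
\end{equation}

\begin{theorem}\label{thmfinite}
For each $K>2$ there is a constant $C_K$, depending only on $K$, such that
\[
M(F)\le\RR(F)\le C_K\,S_K(F)\le K\,C_K\,M(F).
\]
\end{theorem}

\begin{theorem}\label{thmdisc}
Let $\La\subset\D$ be a Blaschke sequence and $K>2$. With
$\varphi=\varphi_\La$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $\La\in\Int N$.
\item[(b)] For some $C$ and all finite $A\subset\La$,
$\sum_{\la\in A}(1-|\la|)\varphi_\La(\la)\le C\,b(A)$.
\item[(c)] $\sup\bigl\{\sum_{\la\in A}(1-|\la|)\varphi_\La(\la):
A\subset\La\text{ finite},\ b(A)\le K\bigr\}<\infty$.
\item[(d)] $\sup_{r<1}\RR(\La\cap\{|z|\le r\})<\infty$.
\end{itemize}
Moreover, $\La\in\Int N^+$ if and only if the supremum in {\rm(c)}, restricted to
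$A\subset\{|z|>r\}$, tends to $0$ as $r\to1$.
\end{theorem}

The implication (b)$\Rightarrow$(a) solves the Problem. No $K<2$ would do: since
$b(\{\la\})=1+|\la|$, condition (c) would then involve only finitely many points.

\subsection{Geometric criteria}
We return to the ball. For separated sequences, those with
$\inf_{\la\ne\mu}\rho(\la,\mu)>0$, no majorant is needed.

\begin{corollary}\label{corsep}
For a separated sequence $\La\subset\B$, these conditions are equivalent:
{\rm(a)} $\La\in\Int N^+$; {\rm(b)} $\La\in\Int N$; {\rm(c)} some $f\in N$,
$f\not\equiv0$, vanishes on $\La$; {\rm(d)} $\La$ is a Blaschke sequence.
\end{corollary}

Thus \eqref{blaschke} is necessary for interpolation when $n=1$, and also when
$\La$ is a finite union of separated sequences. In these cases the description
is complete. For $n\ge2$ there are interpolating sequences with very large
clusters that violate \eqref{blaschke} (Example \ref{grids}). We do not
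characterize those.

Let $\kappa^*_\La(z)=\max\{\kappa_\La(\la):\la\in\La,\ \rho(z,\la)<1/2\}$, with
$\max\emptyset=0$, and let $V$ be Lebesgue measure.

\begin{proposition}\label{propgeom}
Let $\La\subset\B$ be a Blaschke sequence.
\begin{itemize}
\item[(a)] We have $\La\in\Int N^+$ provided that
\begin{equation}\label{integral}
\int_\B\frac{\kappa_\La^*(z)}{1-|z|^2}\,dV(z)<\infty .
\end{equation}
\item[(b)] Let $n\ge2$, and suppose that $\sup_\la\rho(\la,H\cap\B)<1$, where $H$
is a finite union of complex hyperplanes through $0$. If $\La\in\Int N$, then
\eqref{integral} holds.
\end{itemize}
\end{proposition}

Part (b) covers sequences in finitely many Kor\'anyi regions
$\{|1-\langle z,\zeta\rangle|<\alpha(1-|z|^2)\}$, $\zeta\in\partial\B$. For such
Blaschke sequences, interpolation in $N$ and in $N^+$ therefore coincide. This
differs from the disc, where in a Stolz angle the conditions are that
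$(1-|\la|)\varphi_\La(\la)$ be $O(1)$ and $o(1)$ respectively \cite{HMNT}.

Section \ref{prelim} contains two lemmas of invariant potential theory. In
Section \ref{harnack} we prove a substitute for Harnack's inequality in the cones
$\PP$ and $\PP^+$, which is the key to both directions of the main theorems.
Sufficiency is obtained in Section \ref{suff} by solving a $\db$-equation, and
necessity in Section \ref{nec}. Section \ref{disc}, which can be read on its own,
treats the disc. The geometric criteria and the examples are in Section \ref{geom}.

\section{Preliminaries}\label{prelim}

General references are \cite{Ru} and \cite{St}. Put $\delta(z)=1-|z|^2$ and
$D(a,r)=\{z:\rho(z,a)<r\}$. Then
\begin{equation}\label{rho}
1-\rho(z,a)^2=\frac{\delta(z)\delta(a)}{|1-\langle z,a\rangle|^2}.
\end{equation}
Both $\rho$ and $\tanh^{-1}\rho$ are distances invariant under automorphisms. The
measure $d\tau=\delta^{-n-1}dV$ and the form $\omega=\ddb\log(1/\delta)$ are
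invariant too. For fixed $r<1$ we have $\delta\simeq\delta(a)$ on $D(a,r)$, and
hence $V(D(a,r))\simeq\delta(a)^{n+1}$. We write $|\alpha|_\Theta$ for the length
of a $(0,1)$-form with respect to a positive form
$\Theta=i\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$, computed with the inverse of the
matrix $(\Theta_{jk})$. Thus $|\db\log\delta|_\omega=|z|$.

The invariant Laplacian is
$\tilde\Delta u=\delta\,(\Delta u-4\sum z_j\bar z_k\partial_j\db_ku)$. If
$u\not\equiv-\infty$ is plurisubharmonic, then
$\tilde\Delta u\ge\delta^2\Delta u\ge0$. So $\mu_u=(\tilde\Delta u)\,\tau$ is a
positive measure, and by invariance
\begin{equation}\label{localmass}
\int_{|z|<r}\Delta(u\circ\phi_a)\le C_r\,\mu_u(D(a,r)),\qquad a\in\B,\ r<1 .
\end{equation}
The first lemma is classical.

\begin{lemma}\label{riesz}
If $u\not\equiv-\infty$ is plurisubharmonic and $u^+\in\PP$, then
$\int\delta^n\,d\mu_u<\infty$.
\end{lemma}

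\begin{proof}
Let $M_u(r)$ be the mean of $u$ on $|z|=r$. Green's formula for $\tilde\Delta$,
applied first to regularizations of $u$, gives
\[
M_u(R)-M_u(1/2)=c_n\int_{1/2}^R\mu_u(D(0,r))\,\frac{(1-r^2)^{n-1}}{r^{2n-1}}\,dr .
\]
The left side is bounded above as $R\to1$. Now apply Fubini's theorem.
\end{proof}

Conversely, any measure with this summability can be dominated locally by a
function of $\PP^+$ and by its complex Hessian.

\begin{lemma}\label{bump}
Let $\nu$ be a positive measure on $\B$ with $\int\delta^nd\nu<\infty$. There is a
smooth $\Psi_\nu\in\PP^+$ such that, for all $r<1$ and $z\in\B$,
\[
\Psi_\nu(z)\ge c_r\,\nu(D(z,r)),\qquad
\ddb\Psi_\nu(z)\ge c_r\,\nu(D(z,r))\,\omega(z),
\]
where $c_r>0$ depends only on $r$ and $n$.
\end{lemma}

\begin{proof}
Let
\[
\psi_a(z)=\bigl(1+\rho(z,a)^2\bigr)\frac{\delta(a)^{2n}}{|1-\langle z,a\rangle|^{2n}},
\qquad \Psi_\nu=\int\psi_a\,d\nu(a).
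\]
We have $\psi_a(\phi_a(\zeta))=(1+|\zeta|^2)|1-\langle\zeta,a\rangle|^{2n}$. The
logarithm of this function is $\log(1+|\zeta|^2)$ plus a pluriharmonic function,
and $\ddb e^h\ge e^h\,\ddb h$ for real $h$. Hence $\psi_a$ is plurisubharmonic,
and on $D(a,r)$ it satisfies $\psi_a\ge c_r$ and $\ddb\psi_a\ge c_r\omega$. By
\eqref{rho}, each derivative of $\psi_a$ is $O(\delta(a)^{2n})$ on compact sets.
So $\Psi_\nu$ is smooth and satisfies both inequalities.

Finally, $\psi_a\le2\cdot4^n$ and $\|\psi_a\|=2\delta(a)^n$. The part of the
integral over $|a|\le R$ is therefore a bounded function, and the norm of the
rest tends to $0$ as $R\to1$. Thus $\Psi_\nu\in\PP^+$.
\end{proof}

\section{A substitute for Harnack's inequality}\label{harnack}

\begin{proposition}\label{propharnack}
Let $v\in\PP$ and $r<1$. There is a smooth $w\in\PP$ such that
\[
v(\zeta)\le w(z)\quad\text{whenever }\rho(z,\zeta)<r .
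\]
If $v\in\PP^+$, one can take $w\in\PP^+$.
\end{proposition}

We average $v$ over invariant balls, as is done in \cite{BNT} for superharmonic
functions in the disc. In several variables there is no reason for the average to
be plurisubharmonic. We show that the defect is controlled by $\mu_v$, so that
Lemma \ref{bump} can repair it.

\begin{proof}
Fix $r<r'<R<1$. Let $k\ge0$ be smooth on $[0,1]$, equal to a positive constant on
$[0,r'^2]$, zero in a neighbourhood of $[R^2,1]$, and such that
$\int k(|\zeta|^2)\,d\tau(\zeta)=1$. Put
\[
Av(z)=\int_\B k(\rho(z,\zeta)^2)\,v(\zeta)\,d\tau(\zeta).
\]
This function is smooth, $A1=1$, and $A$ commutes with automorphisms. If
$\rho(z,\zeta)<r$, then $D(\zeta,r'-r)\subset D(z,r')$, and the sub-mean value
inequality for $v\circ\phi_\zeta$ gives
\begin{equation}\label{A1}
v(\zeta)\le C_1Av(z).
\end{equation}
For $U$ unitary and $T\ge0$, Jensen's inequality gives
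$(Av-T)^+(Uz)\le\int k(\rho(z,\zeta)^2)(v-T)^+(U\zeta)\,d\tau(\zeta)$. Averaging
over $U$ we get
\begin{equation}\label{A2}
\|(Av-T)^+\|\le\|(v-T)^+\| .
\end{equation}

We claim that
\begin{equation}\label{A3}
\ddb Av(z)\ge-C\,\mu_v(D(z,R))\,\omega(z).
\end{equation}
By invariance we may take $z=0$. Fix a unit vector $\xi$ and let
$L=\sum\xi_j\bar\xi_l\,\partial_j\db_l$. Differentiating under the integral by
means of \eqref{rho}, we find $LAv(0)=\int v\,Q\,dV$, where
\[
\delta(\zeta)^{n+1}Q(\zeta)=
k'(|\zeta|^2)\,\delta(\zeta)\bigl(1-|\langle\zeta,\xi\rangle|^2\bigr)
+k''(|\zeta|^2)\,\delta(\zeta)^2|\langle\zeta,\xi\rangle|^2 .
\]
Thus $Q=p(|\zeta|^2)+q(|\zeta|^2)|\langle\zeta,\xi\rangle|^2$, where $p$ and $q$
are smooth, independent of $\xi$, and zero near $[R^2,1]$. Also $\int Q\,dV=0$,
because $A1=1$.

Let $q_2$ be the second primitive of $q$ that vanishes near $[R^2,1]$, and put
$\beta(\zeta)=q_2(|\zeta|^2)$. Then
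$L\beta=q_2'(|\zeta|^2)+q(|\zeta|^2)|\langle\zeta,\xi\rangle|^2$. So $Q-L\beta$ is
smooth, radial, independent of $\xi$, compactly supported in $D(0,R)$, and has
integral zero. By Newton's theorem, its Newtonian potential (logarithmic if
$n=1$) also has compact support in $D(0,R)$. Hence
\[
Q=L\beta+\Delta\gamma,\qquad \beta,\gamma\in C_c^\infty(D(0,R)).
\]
As $v$ is plurisubharmonic, $0\le Lv\le\frac14\Delta v$ in the sense of measures.
Therefore
\[
|LAv(0)|=\Bigl|\int\beta\,Lv+\int\gamma\,\Delta v\Bigr|
\le C\int_{|\zeta|<R}\Delta v ,
\]
and \eqref{A3} follows from \eqref{localmass}.

By Lemma \ref{riesz} we may apply Lemma \ref{bump} to $\mu_v$. For $C_2$ large,
$w=C_1(Av+C_2\Psi_{\mu_v})$ is plurisubharmonic by \eqref{A3}. It has the other
required properties by \eqref{A1} and \eqref{A2}.
\end{proof}

\section{From plurisubharmonic majorants to interpolation}\label{suff}

We use H\"ormander's estimate \cite{Ho} in the following form; see \cite{De}.

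\begin{theorem*}
Let $\Omega\subset\C^n$ be a ball and $\Phi$ a plurisubharmonic function on
$\Omega$. Let $\Theta$ be a continuous positive definite $(1,1)$-form with
$\ddb\Phi\ge\Theta$ in the sense of currents. If $\alpha$ is a $\db$-closed
$(0,1)$-form with $\int_\Omega|\alpha|_\Theta^2e^{-\Phi}dV<\infty$, there is $g$
with $\db g=\alpha$ and
\[
\int_\Omega|g|^2e^{-\Phi}dV\le\int_\Omega|\alpha|_\Theta^2e^{-\Phi}dV .
\]
\end{theorem*}

Correcting a smooth interpolant with the help of a singular weight is a standard
device; see for instance \cite{BO}. Here we need an estimate on spheres rather
than on the ball. We get it by twisting the minimal solution, an idea of
Berndtsson and Charpentier \cite{BC}, and by using extra curvature on the support
of the data, as in B{\l}ocki \cite{Bl}. Related boundary estimates appear in
\cite{Be92}.

\begin{proposition}\label{propdbar}
Let $W\in\PP$ be continuous and $f_0\in C^\infty(\B)$. Let $s\le0$ be such that
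$u=W+s\not\equiv-\infty$ is plurisubharmonic, $\ddb u\ge\omega$ in a neighbourhood
of $\supp\db f_0$, and $e^{-s}$ is not integrable near any point of $\La$. Assume
that
\[
I=\int_\B\bigl(|f_0|^2+|\db f_0|_\omega^2\,e^{-s}\bigr)\,e^{-W}\,\frac{dV}{\delta}<\infty .
\]
Then there is $f\in N$ with $f=f_0$ on $\La$. If $W\in\PP^+$, then $f\in N^+$.
\end{proposition}

\begin{proof}
Put $\alpha=\db f_0$. Choose a continuous $\eta:\B\to[0,1]$, equal to $1$ on
$\supp\alpha$, with $\ddb u\ge\eta\,\omega$. Let $1/2<t<R<1$, $\Omega=D(0,R)$ and
$\psi=t\log(1/\delta)$. Then $\psi$ is bounded on $\Omega$,
$|\db\psi|_\omega\le t$, and $\ddb(u+\psi)\ge(t+\eta)\,\omega$.

By the theorem above, $\db g=\alpha$ has a solution in $L^2(\Omega,e^{-u})$. Take
the one of least norm, which is orthogonal to the holomorphic functions of that
space. Then $ge^\psi$ is orthogonal to the same functions in
$L^2(\Omega,e^{-u-\psi})$. So in the latter space it is the solution of least
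norm for the data $\db(ge^\psi)=(\alpha+g\,\db\psi)e^\psi$. The theorem gives
\[
\int_\Omega|g|^2e^{\psi-u}dV
\le\int_\Omega\frac{|\alpha+g\,\db\psi|_\omega^2}{t+\eta}\,e^{\psi-u}dV
\le\int_\Omega\bigl(2|\alpha|_\omega^2+t|g|^2\bigr)e^{\psi-u}dV .
\]
For the last step use $t^2/(t+\eta)\le t$ off $\supp\alpha$, and
$2t^2/(t+1)\le t$ on it. Consequently
\[
(1-t)\int_\Omega|g|^2e^{-u}\delta^{-t}dV\le2I .
\]
The function $f_t=f_0-g$ is holomorphic in $\Omega$. In particular $g$ is
continuous, and the last inequality forces $g=0$ on $\La\cap\Omega$. Since
$u\le W$,
\begin{equation}\label{bergman}
(1-t)\int_\Omega|f_t|^2e^{-W}\delta^{-t}dV\le6I .
\end{equation}

Now $(1-t)\int_{t<|z|<1}\delta^{-t}dV\simeq(1-t^2)^{1-t}\simeq1$. We can therefore
choose $R=R(t)$ so that $(1-t)\int_{t<|z|<R}\delta^{-t}dV\ge c>0$, with $c$
independent of $t$. Let $\pi_t$ be the probability measure proportional to
$\delta^{-t}dV$ on this shell. By \eqref{bergman},
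$\int|f_t|^2e^{-W}d\pi_t\le CI$. For $T\ge0$ we have
\[
2(\log|f_t|-T)^+\le(W-T)^++e^{-T}|f_t|^2e^{-W}.
\]
The left side is subharmonic, so its spherical means increase with the radius.
Integrating against $\pi_t$ we obtain, for $r\le t$,
\begin{equation}\label{means}
2\int(\log|f_t(r\zeta)|-T)^+d\sigma(\zeta)\le\|(W-T)^+\|+CIe^{-T}.
\end{equation}
The case $T=0$ shows that the $f_t$ are locally uniformly bounded as $t\to1$. A
subsequence converges to some $f\in\Hol(\B)$, which equals $f_0$ on $\La$ and
satisfies \eqref{means} for all $r<1$ and $T\ge0$. Both assertions follow.
\end{proof}

For a Blaschke sequence $\La$, let $\Psi\in\PP^+$ be the function that Lemma
\ref{bump} associates with the counting measure of $\La$. Put
$m(z)=\#(\La\cap D(z,3/4))$ and $m_\la=\#(\La\cap D(\la,1/2))$. Then
\begin{equation}\label{count}
m\le C\Psi,\qquad m\,\omega\le C\,\ddb\Psi,\qquad
m_\la\le m(z)\ \text{ for }z\in D(\la,1/4).
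\end{equation}
Fix also a smooth $\theta:[0,1]\to[0,1]$, equal to $1$ on $[0,1/8]$ and to $0$ on
$[1/4,1]$.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)} in
Theorems \ref{thmN} and \ref{thmS}]
The sequence space in (b) contains both $\ell^\infty$ and the trace. So (b)
implies (a), and it remains to interpolate a given $(a_\la)$ in that space,
assuming (c). By Proposition \ref{propharnack} there is a smooth $w\in\PP$ (in
$\PP^+$ in the Smirnov case) such that
\[
\log^+|a_\la|+\kappa_\La(\la)\le w(z),\qquad z\in D(\la,1/4).
\]

\emph{The weight.} Let
\[
s(z)=2n\sum_{\mu\in\La}\theta(\rho(z,\mu))\log\rho(z,\mu)\le0 .
\]
Near $\mu$ we have $e^{-s}\gtrsim|z-\mu|^{-2n}$, which is not integrable. The
function $\theta(|\zeta|)\log|\zeta|$ is plurisubharmonic near $0$, smooth
elsewhere, and zero for $|\zeta|\ge1/4$. By invariance, $\ddb s\ge-Cm\,\omega$. In
view of \eqref{count}, for all large $C_0$ the function $W=2w+C_0\Psi$ satisfies
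\begin{equation}\label{curv}
\ddb(W+s)\ge m\,\omega .
\end{equation}

\emph{The cut-off functions.} These must vary only where $s$ is not too negative.
If $z\in D(\la,1/4)$, only points $\mu\in D(\la,1/2)$ contribute to $s(z)$, and
$\rho(z,\mu)\ge|\rho(z,\la)-\rho(\mu,\la)|$. Hence
\[
-s(z)\le\ell_\la(\rho(z,\la)),\qquad
\ell_\la(x)=2n\sum_{\mu\in\La\cap D(\la,1/2)}\log\frac1{|x-\rho(\mu,\la)|}.
\]
On $(1/8,1/4)$ the function $\ell_\la$ is positive and has mean at most
$C_1m_\la$. So the open subset $U_\la$ of this interval where
$\ell_\la<2C_1m_\la$ has length at least $1/16$. Choose a smooth $\theta_\la$
decreasing from $1$ to $0$, with $\supp\theta_\la'\subset U_\la$ and
$|\theta_\la'|\le32$. Then $\chi_\la=\theta_\la(\rho(\cdot,\la))$ is smooth, has
compact support in $D(\la,1/4)$, and satisfies $|\db\chi_\la|_\omega\le C$.
Moreover $-s\le2C_1m$ wherever $\db\chi_\la\ne0$.

\emph{The smooth interpolant.} Let $g_\la$ be extremal in the definition of
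$\kappa_\La(\la)$, so that $|g_\la|\le Ce^{\kappa_\La(\la)}$ on $D(0,1/4)$. Put
\[
f_0=\sum_{\la\in\La}a_\la\,\chi_\la\cdot(g_\la\circ\phi_\la).
\]
Since $g_\la\circ\phi_\la$ equals $1$ at $\la$ and vanishes at the other points of
$\La\cap D(\la,1/2)$, we have $f_0(\la)=a_\la$. The support of $f_0$ lies in the
open set $E=\bigcup_\la D(\la,1/4)$, on which $m\ge1$. At most $m(z)$ terms
contribute at $z$. So, for $C_0$ large enough,
\[
|f_0|^2+|\db f_0|_\omega^2\,e^{-s}\le Cm^2e^{2w+2C_1m}\le Ce^W .
\]
Therefore $I\le C\int_E\delta^{-1}dV\le C\sum_\la\delta(\la)^n<\infty$. By
\eqref{curv}, Proposition \ref{propdbar} applies and gives the required function.
\end{proof}

\section{From interpolation to plurisubharmonic majorants}\label{nec}

An interpolating function gives information only near each $\la$, whereas
$\kappa_\La$ is defined by a norm on the whole ball. Kergin interpolation
\cite{Ke} passes from one to the other at a cost that the Blaschke condition
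absorbs.

\begin{lemma}\label{kergin}
Let $h$ be holomorphic in $D(0,3/4)$ with $|h|\le M$, and let
$x_0,\dots,x_p\in D(0,1/2)$. There is a polynomial $q$ with $q(x_j)=h(x_j)$ for
all $j$ and $|q|\le Me^{3(p+1)}$ on $\B$.
\end{lemma}

\begin{proof}
Let $\Sigma_k=\{(t_0,\dots,t_k):t_j\ge0,\ \sum t_j=1\}$, with Lebesgue measure of
total mass $1/k!$. The Kergin polynomial, in Micchelli's form \cite{Mi}, is
\[
q(z)=h(x_0)+\sum_{k=1}^p\int_{\Sigma_k}
D^kh(t_0x_0+\dots+t_kx_k)(z-x_0,\dots,z-x_{k-1})\,dt .
\]
Newton's formula expresses $h(z)-q(z)$ as the analogous term with $k=p+1$ and
$x_{p+1}=z$. That term vanishes at $z=x_0,\dots,x_p$.

Let $|x|<1/2$ and let $\xi_1,\dots,\xi_k$ be unit vectors. Cauchy's estimate for
$h(x+\sum y_j\xi_j)$ on the polydisc $|y_j|<1/(4k)$ gives
$|D^kh(x)(\xi_1,\dots,\xi_k)|\le M(4k)^k$. As $|z-x_j|\le3/2$ on $\B$, the $k$-th
term of $q$ is at most $M(6k)^k/k!\le M(6e)^k$ in modulus. Finally,
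$\sum_{k=0}^p(6e)^k\le e^{3(p+1)}$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)} in Theorems \ref{thmN} and
\ref{thmS}]
As in \cite[Section 4]{HMNT}, we select the worst point of each cluster. Let
$\Gamma$ be a maximal subset of $\La$ with mutual distances at least $1/8$.
Partition $\La$ into finite sets $Q_\gamma$, $\gamma\in\Gamma$, with
$\gamma\in Q_\gamma\subset D(\gamma,1/8)$. Let $\la_\gamma$ maximize $\kappa_\La$
on $Q_\gamma$.

If $\rho(\la_\gamma,\la_{\gamma'})<1/2$, then $\rho(\gamma,\gamma')<3/4$. For a
given $\gamma$ this happens for a bounded number of $\gamma'$, by comparison of
$\tau$-volumes. So $\{\la_\gamma\}$ splits into finitely many sets $\La_j$, each
with mutual distances at least $1/2$. By (a) there are functions $f_j\in N$ equal
to $1$ on $\La_j$ and to $0$ on $\La\setminus\La_j$. Let $w$ be given by
Proposition \ref{propharnack} for $v=\sum_j\log^+|f_j|$ and $r=16/19$.

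Take $\mu\in Q_\gamma$, and let $\la=\la_\gamma\in\La_j$. Since
$\rho(\mu,\la)<1/4$, the triangle inequality for $\tanh^{-1}\rho$ gives
$D(\la,3/4)\subset D(\mu,16/19)$. Hence $h=f_j\circ\phi_\la$ is bounded by
$e^{w(\mu)}$ on $D(0,3/4)$. It equals $1$ at $0$ and vanishes on $X_\la$. Apply
Lemma \ref{kergin} to the $m_\la$ points of $X_\la\cup\{0\}$, and use
\eqref{count}:
\[
\kappa_\La(\mu)\le\kappa_\La(\la)\le w(\mu)+3m_\la\le w(\mu)+C\Psi(\mu).
\]
The function $w+C\Psi$ is in $\PP$. It is in $\PP^+$ when the $f_j$ are in $N^+$.
\end{proof}

\section{Harmonic majorants and sets with bounded balayage}\label{disc}

In this section $n=1$. The recursion \eqref{recursion} runs from the boundary
inwards and builds a majorant. A second pass, in the opposite direction, extracts
a set $A$ showing that this majorant is nearly optimal. The two-pass scheme is
modelled on the local ratio method of combinatorial optimization \cite{BBFNS}.
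The nearest point argument at the end is the one behind Ugaheri's weak maximum
principle for potentials.

\begin{proof}[Proof of Theorem \ref{thmfinite}]
Every harmonic $h\ge0$ is the Poisson integral of a measure of mass $h(0)$, so
\begin{equation}\label{easy}
\sum_{\la\in A}(1-|\la|)h(\la)\le b(A)\,h(0).
\end{equation}
This gives $S_K(F)\le KM(F)$. Write $F=\{\la_1,\dots,\la_p\}$,
$\delta_j=\delta(\la_j)$ and $\rho_{ij}=\rho(\la_i,\la_j)$. Thus
$\delta_1\le\dots\le\delta_p$. The function
\begin{equation}\label{hF}
h_F(z)=\sum_it_i\,\delta_i\,\frac{1-|\la_iz|^2}{|1-\bar\la_iz|^2}
\end{equation}
is nonnegative, bounded and harmonic, and $h_F(0)=\RR(F)$. By \eqref{rho} and
\eqref{recursion},
\[
h_F(\la_j)\ge\sum_{i\le j}t_i(1-\rho_{ij}^2)\ge\varphi(\la_j),
\]
and the last inequality is an equality when $t_j>0$. Hence $M(F)\le\RR(F)$.

For the middle inequality fix $L\ge4$ and put
$k_{ji}=\delta_j^2/|1-\la_j\bar\la_i|^2$. Note that $k_{ii}=1$ and
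$\delta_j(1-\rho_{ij}^2)=\delta_ik_{ji}$. We identify points with their indices.
Going through $i=p,p-1,\dots,1$, we put $i$ in $A$ if and only if
\begin{equation}\label{select}
t_i>0\quad\text{and}\quad\sum_{j\in A,\ j>i}k_{ji}<L^{-2}.
\end{equation}
Whether or not $i$ is selected, $t_i>0$ implies
$\sum_{j\in A,\,j\ge i}k_{ji}\ge L^{-2}$. Therefore
\begin{equation}\label{gain}
\sum_{j\in A}\delta_j\varphi(\la_j)
=\sum_{j\in A}\sum_{i\le j}t_i\,\delta_j(1-\rho_{ij}^2)
=\sum_it_i\,\delta_i\sum_{j\in A,\ j\ge i}k_{ji}\ge L^{-2}\,\RR(F).
\end{equation}

We claim that $b(A)\le2+CL^{-2}$, with $C$ absolute. Each single term
$(1-|\la|)P_\la(\zeta)$ is less than $2$, so we may assume that $A$ has at least
two elements. By \eqref{select} and the ordering,
\begin{equation}\label{apart}
|1-\la_j\bar\la_i|>L\max(\delta_i,\delta_j),\qquad i,j\in A,\ i\ne j.
\end{equation}
In particular $L\delta_j<2$ for $j\in A$. For $\zeta\in\partial\D$, the identity
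$1-\la_j\bar\la_i=(1-\la_j\bar\zeta)+\la_j(\bar\zeta-\bar\la_i)$ gives
\begin{equation}\label{triangle}
|1-\la_j\bar\la_i|\le|\zeta-\la_j|+|\zeta-\la_i| .
\end{equation}
So the arcs $J_j=\{\zeta\in\partial\D:|\zeta-\la_j|<L\delta_j/2\}$, $j\in A$, are
disjoint. The arc $J_j$ contains the points of the circle within $L\delta_j/4$ of
$\la_j/|\la_j|$, so its length is at least $L\delta_j/2$. For $\zeta\in J_j$ and
$i\in A\setminus\{j\}$, \eqref{apart} gives
$|\zeta-\la_i|\le|\zeta-\la_j|+|\la_j-\la_i|\le\frac32|1-\la_j\bar\la_i|$. Thus,
for $i\in A$,
\[
\sum_{j\in A,\ j<i}k_{ji}
\le\delta_i\sum_{j\in A,\ j<i}\frac{\delta_j}{|1-\la_j\bar\la_i|^2}
\le\frac{9\delta_i}{2L}\int_{\partial\D\setminus J_i}\frac{|d\zeta|}{|\zeta-\la_i|^2}
\le\frac{C}{L^2}.
\]
Together with \eqref{select}, this shows that
$\sum_{j\in A\setminus\{i\}}k_{ji}\le CL^{-2}$.

Given $\zeta\in\partial\D$, choose $i\in A$ with $|\zeta-\la_i|$ least. By
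\eqref{triangle}, $|1-\la_j\bar\la_i|\le2|\zeta-\la_j|$ for all $j\in A$. Hence
\[
\sum_{j\in A}(1-|\la_j|)P_{\la_j}(\zeta)
\le2+4\sum_{j\in A\setminus\{i\}}k_{ji}\le2+CL^{-2},
\]
as claimed. Choose $L$ with $2+CL^{-2}\le K$. Then \eqref{gain} yields
$\RR(F)\le2L^2S_K(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdisc}]
Theorem A(c) and \eqref{easy} show that (a) implies (b). Clearly (b) implies (c),
and (c) implies (d) by Theorem \ref{thmfinite}. Under (d), the functions
\eqref{hF} for $F=\La\cap\{|z|\le r\}$ are bounded at $0$. By Harnack's inequality
they converge along some sequence $r\to1$, and the limit is a harmonic majorant
of $\varphi_\La$. This gives (a).

For the Smirnov class, let $S(r)$ be the restricted supremum. If
$\La\in\Int N^+$, then $\varphi_\La$ is majorized by the Poisson integral of some
$w\in L^1(\partial\D)$, $w\ge0$. From $w\le T+(w-T)^+$ and \eqref{easy} we get
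\[
S(r)\le T\sum_{|\la|>r}(1-|\la|)+K\int(w-T)^+d\sigma .
\]
Letting $r\to1$ and then $T\to\infty$ shows that $S(r)\to0$.

Conversely, choose $r_j\uparrow1$ with $S(r_j)\le2^{-j}$. Put
$F_0=\La\cap\{|z|\le r_1\}$ and $F_j=\La\cap\{r_j<|z|\le r_{j+1}\}$ for $j\ge1$.
By Theorem \ref{thmfinite}, $h_{F_j}(0)\le C_K2^{-j}$ for $j\ge1$. Each $h_{F_j}$
is bounded, so $\sum_jh_{F_j}$ is a quasi-bounded harmonic majorant of
$\varphi_\La$.
\end{proof}

\section{Proofs of the geometric criteria, and examples}\label{geom}

\begin{proof}[Proof of Corollary \ref{corsep}]
Clearly (a) implies (b). Under (b), take a function of $N$ equal to $1$ at one
point $\la_0$ and to $0$ on the rest of $\La$. Multiplying it by a nonzero affine
function vanishing at $\la_0$ gives (c).

Assume (c), put $u=\log|f|$, and choose $\eps>0$ so that the balls $D(\la,\eps)$
are disjoint. Since $f\circ\phi_\la$ vanishes at $0$, Lelong's inequality gives
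$\int_{|z|<\eps}\Delta(u\circ\phi_\la)\ge c_n\eps^{2n-2}$. By \eqref{localmass},
$\mu_u(D(\la,\eps))$ is bounded below, and (d) follows from Lemma \ref{riesz}.

Finally, by separation the sets $X_\la$ have bounded cardinality and stay away
from $0$. The polynomials $\prod_{x\in X_\la}(1-\langle z,x\rangle/|x|^2)$ then
show that $\kappa_\La$ is bounded. So (d) implies (a) by Theorem \ref{thmS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgeom}]
(a) Condition \eqref{integral} says that Lemma \ref{bump} applies to
$\nu=\kappa_\La^*\,\tau$. Since $\nu(D(\la,1/2))\ge c\,\kappa_\La(\la)$, a multiple
of $\Psi_\nu$ majorizes $\kappa_\La$. Now use Theorem \ref{thmS}.

(b) Let $V'$ be the $(2n-2)$-dimensional volume on $H$. There is $r<1$ such that,
whenever $\kappa_\La^*(z)>0$, the ball $D(z,r)$ contains some $D(z',1/2)$ with
$z'\in H$. Each hyperplane of $H$ meets $\B$ in a unit ball of dimension $n-1$,
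so for such $z$ we have $V'(H\cap D(z,r))\gtrsim\delta(z')^n\simeq\delta(z)^n$. By
Theorem \ref{thmN} and Proposition \ref{propharnack}, there is a smooth $w\in\PP$
such that $w\ge\kappa^*_\La(z)$ on $D(z,r)$ for every $z$. Hence
\[
\int_\B\kappa_\La^*\,\delta^n\,d\tau
\lesssim\int_\B\int_{H\cap D(z,r)}w\,dV'\,d\tau(z)\lesssim\int_{H\cap\B}w\,dV' .
\]
To see that the last integral is finite we may take $H=\{z_n=0\}$. For
$\zeta=(\zeta',\zeta_n)\in\partial\B$ and $R<1$, the value $w(R\zeta',0)$ is at
most the mean of $w(R\zeta',Re^{ix}\zeta_n)$ over $x\in[0,2\pi]$. The map
$\zeta\mapsto\zeta'$ sends $\sigma$ to the normalized volume of $H\cap\B$. By
Fatou's lemma, $\int_{H\cap\B}w\,dV'\lesssim\|w\|$.
\end{proof}

In the two examples $n\ge2$, $e_1=(1,0,\dots,0)$ and $z_k=(1-4^{-k})e_1$ for
$k\ge1$. Note that $\rho(z_k,z_l)\ge3/5$ for $k\ne l$.

\begin{example}\label{twins}
Let $\La$ consist of the $z_k$ and of points $z_k'$ on the same radius with
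$\rho(z_k,z_k')=e^{-\gamma_k}$, where $\gamma_k\ge16$. Each $X_\la$ is a single
point, and $\kappa_\La=\gamma_k+O(1)$ at $z_k$ and $z_k'$. By Proposition
\ref{propgeom}, $\La\in\Int N$ if and only if $\sum4^{-kn}\gamma_k<\infty$.

For $\gamma_k=4^{kn}$ the sequence is not interpolating. Yet $\kappa_\La$ is
majorized by a multiple of the invariant Poisson kernel
$\delta(z)^n/|1-\langle z,e_1\rangle|^{2n}$, and also by a multiple of the
Euclidean one, $\delta(z)/|z-e_1|^{2n}$. For $\gamma_k=4^{kn}/k^2$ the sequence is
interpolating. Yet $\kappa_\La$ has no positive pluriharmonic majorant, because
such functions are $O(1/\delta)$.
\end{example}

\begin{example}\label{grids}
We construct $\La\in\Int N^+$ which is not a Blaschke sequence. Let $d_k=4^k$,
$\eps=1/(16\sqrt n)$ and
\[
Z_k(\zeta)=(\zeta_1^{d_k}-\eps^{d_k},\dots,\zeta_n^{d_k}-\eps^{d_k}).
\]
The zero set $Y_k$ of $Z_k$ consists of $d_k^n$ points of modulus $1/16$. So
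$\La=\bigcup_k\phi_{z_k}(Y_k)$ violates \eqref{blaschke}.

Given data bounded by $1$ on $\La$, carry them to the sets $Y_k$. Lagrange
interpolation in each variable gives polynomials $q_k$ with these values and with
$|q_k|\le d_k^n\eps^{-nd_k}\le e^{Cd_k}$ on $\B$. For $z=\phi_{z_k}(\zeta)$,
$|\zeta|<1/4$, put
\[
f_0(z)=\theta(|\zeta|)\,q_k(\zeta),\qquad
s(z)=2n\,\theta(|\zeta|)\log|Z_k(\zeta)|\le0,
\]
and let $f_0=s=0$ elsewhere. Then $e^{-s}$ is not integrable near any point of
$\La$. On $1/8\le|\zeta|\le1/4$ we have $\max_j|\zeta_j|\ge2\eps$, hence
$|Z_k|\ge\frac12\max_j|\zeta_j|^{d_k}$. It follows that $\log|Z_k|$ and its
gradient are $O(d_k)$ there. As $\log|Z_k|$ is plurisubharmonic, on $D(z_k,1/4)$
we get
\[
\ddb s\ge-Cd_k\,\omega,\qquad |f_0|^2+|\db f_0|_\omega^2\,e^{-s}\le e^{Cd_k}.
\]
Let $\nu$ have mass $d_k$ at $z_k$. Then $\int\delta^nd\nu<\infty$, since $n\ge2$.
Proposition \ref{propdbar}, with $W$ a large multiple of $\Psi_\nu$, provides an
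interpolating function in $N^+$.
\end{example}

\end{document}
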